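\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Out-of-time-ordered correlators and the Loschmidt echo of the kicked top near its resonances: Exact results beyond four qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The out-of-time-ordered correlator (OTOC) of the quantum kicked top has been solved for three and four qubits, and for large spin $j$ at a kick strength where the motion is periodic. We solve it at all times, as $j\to\infty$, for the kick strengths $\kappa_0=2\pi jr/s+\kappa$, where $r/s$ is any reduced fraction with $s\neq1,2,4$ and $\kappa$ is any nonzero detuning. From the third kick onwards the OTOC divided by $j^4$ tends to $\frac19+\frac4{45}(-\frac12)^n$, whatever $r$, $s$ and $\kappa$ may be. For odd $s$ we also find the averaged Loschmidt echo, show that it decays exponentially, and obtain the rate $(j\,\delta\kappa_0)^2/135$ for weak perturbations. At finite $j$ we give the OTOC of the first three kicks for every $\kappa_0$. Finally, at $\kappa_0=4\pi j/3$ the Chebyshev solution of the few-qubit top extends to any number of qubits, with quasi-energies fixed by Fourier coefficients of modular forms.
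\end{abstract}

\maketitle

\section{Introduction}

Collective spins can now be rotated and twisted coherently in cold atoms \cite{Chaudhury} and in superconducting circuits \cite{Neill}. The kicked top \cite{Haake} is the model with which these platforms usually probe quantum chaos. A top of spin $j$ is a permutation symmetric system of $N=2j$ qubits, so one family of Floquet operators connects the smallest experiments to the classical limit. Exact results along this family are scarce.

The tops with three and four qubits were solved in terms of Chebyshev polynomials in \cite{Dogra}. Sreeram, Madhok and Lakshminarayan \cite{SML} used this solution to find the out-of-time-ordered correlator (OTOC) and the Loschmidt echo, and saw a precursor of exponential growth with only four qubits. They also found the OTOC for larger spins at the kick strength $\kappa_0=\pi j$, where the motion is periodic, and asked what happens at other fractions of $\pi j$.

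Later exact work for arbitrary $N$ has concentrated on such periodic points, which occur at multiples of $\pi j/2$ \cite{Anand,Anand2,Sharma}; see \cite{Review} for a review. Near a general resonance, Zou and Wang \cite{Zou} described the motion by a branching pseudoclassical map. They worked it out near $2\pi j$ and $\pi j$, and pointed out that in general the number of branches grows exponentially. At fixed $\kappa_0$ and large $j$ there are bounds and numerical results for the growth of the OTOC \cite{Yin,Kurchan}, and numerical evidence that observables become free at late times \cite{Vallini}. We know of no exact expression, valid at all times, for the OTOC of a large aperiodic top.

Both quantities are defined here as in \cite{SML}. Let $\cU$ be the Floquet operator, $d=2j+1$, $\langle\,\cdot\,\rangle=\Tr(\cdot)/d$ and $A(n)=\cU^{-n}A\,\cU^n$. The infinite temperature OTOC \cite{Larkin} is
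\begin{equation}
C(n)=-\tfrac12\langle[J_z(n),J_z]^2\rangle=C_2(n)-C_4(n),
\end{equation}
with $C_2=\langle J_z(n)^2J_z^2\rangle$ and $C_4=\langle J_z(n)J_zJ_z(n)J_z\rangle$. The Loschmidt echo \cite{Peres}, averaged over Haar random initial states, is \cite{Zanardi}
\begin{equation}\label{eq:echo}
\overline F(n)=\frac{d+|\Tr\,\cU^{-n}\cU'^{\,n}|^2}{d(d+1)},
\end{equation}
where $\cU'$ has kick strength $\kappa_0+\delta\kappa_0$.

The present work sums the branches exactly. Our main result is that for $\kappa_0=2\pi jr/s+\kappa$, with $r,s$ coprime, $s\neq1,2,4$ and any fixed real $\kappa\neq0$,
\begin{equation}\label{eq:law}
\lim_{j\to\infty}\frac{C(n)}{j^4}=\frac19+\frac4{45}\Big(-\frac12\Big)^n\qquad\text{for every }n\ge3 .
\end{equation}
The excluded values of $s$ are the multiples of $\pi j/2$ mentioned above. At $\kappa=0$ the same law holds up to an explicit error that vanishes as $s\to\infty$. The method also gives the echo. Two further results hold for every number of qubits: the OTOC for $n\le3$ at any $\kappa_0$, and the propagator at all times at $\kappa_0=4\pi j/3$.

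Section~\ref{sec:top} introduces the top, develops the tools for large spin and solves the case $\kappa_0=4\pi j/3$. The OTOC is treated in Sec.~\ref{sec:otoc} and the echo in Sec.~\ref{sec:echo}. Section~\ref{sec:end} lists what remains open.

\section{The kicked top and its resonances}\label{sec:top}

With $\varphi=\kappa_0/j$, the Floquet operator is
\begin{equation}
\cU=\cT\cR,\qquad \cT=e^{-i\varphi J_z^2/2},\qquad \cR=e^{-i\pi J_y/2}.
\end{equation}
We write $\rho_\theta=e^{-i\theta J_z}$ and $L=j(j+1)$. The rotation obeys $\cR^\dagger J_z\cR=-J_x$ and $\cR J_z\cR^\dagger=J_x$. Acting on the eigenstates $|m\rangle$ of $J_z$ shows that
\begin{equation}\label{eq:shift}
\cT^\dagger J_\pm^{\,q}\,\cT=J_\pm^{\,q}\,e^{i\varphi(\pm qJ_z+q^2/2)} .
\end{equation}

Near a resonance, $\kappa_0=2\pi jr/s+\kappa$, we put $\varphi_0=2\pi r/s$. The twist factorizes as $\cT=\cT_0\cS$, with $\cT_0=e^{-i\pi rJ_z^2/s}$ and $\cS=e^{-i\kappa J_z^2/2j}$. As in \cite{SML,Zou}, $\cT_0$ is a finite sum of rotations. Indeed $t(m)=e^{-i\pi rm^2/s}$ satisfies $t(m+s)=(-1)^\nu t(m)$, where $\nu\in\{0,1\}$ is the parity of $r(N+s)$. Hence
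\begin{equation}\label{eq:gauss}
\cT_0=\sum_{l=0}^{s-1}a_l\,\rho_{\theta_l},\qquad\theta_l=\frac{(2l+\nu)\pi}{s},\qquad|a_l|^2=\frac1s .
\end{equation}
For the modulus, write $|a_l|^2=s^{-2}\sum_{h=0}^{s-1}e^{i\theta_lh}\sum_mt(m+h)t(m)^*$, with $m$ running over one period. The inner sum vanishes unless $h=0$. The $a_l$ and $\theta_l$ depend on $j$ only through the parity of $N$, which we keep fixed when taking limits.

\subsection{Traces of words at large spin}

Let $\Omega=(X,Y,Z)$ be a point of the unit sphere, $|\Omega\rangle$ the coherent state there, and $\int$ the average over the sphere. For continuous $f$ we call $\hat f=d\int f(\Omega)|\Omega\rangle\langle\Omega|$ a \emph{slow} operator. We write $\simeq$ when the norm of the difference tends to zero as $j\to\infty$. The standard properties \cite{Lieb,BMS} are
\begin{equation}\label{eq:toep}
\|\hat f\|\le\sup|f|,\qquad\langle\hat f\rangle=\int f,\qquad\hat f\hat g\simeq\widehat{fg},\qquad(\hat X,\hat Y,\hat Z)=\frac{(J_x,J_y,J_z)}{j+1}.
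\end{equation}

A \emph{word} is a finite product $V$ of fixed rotations and factors $\cS^{\pm1}$. It has a classical map $\Phi_V$ such that
\begin{equation}\label{eq:egorov}
V^\dagger\hat fV\simeq\widehat{f\circ\Phi_V}.
\end{equation}
For rotations this is exact. For $\cS$ the map is $X\pm iY\mapsto(X\pm iY)e^{\pm i\kappa Z}$, $Z\mapsto Z$. In that case Eq.~(\ref{eq:egorov}) follows for the coordinates from Eq.~(\ref{eq:shift}), and for all $f$ by polynomial approximation. Any product of words and slow operators can therefore be reordered, up to $\simeq$, into the form $\hat fV$. Three facts decide which such terms survive in a trace.

\emph{(A) If $\Phi_V$ is not the identity, then $\langle\hat fV\rangle\to0$ for every continuous $f$.}

The map $\Phi_V$ is real analytic, so its fixed points form a closed set of zero area. Suppose first that there is a continuous $h$ with $h=1$ and $h\circ\Phi_V=0$ on the support of $f$. Then
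\[
\langle\hat fV\rangle\simeq\langle\hat f\hat hV\rangle\simeq\langle\hat fV\,\widehat{h\circ\Phi_V}\rangle=\langle\widehat{h\circ\Phi_V}\,\hat fV\rangle\simeq0 .
\]
Such an $h$ exists if $f$ is supported close to a point that is not fixed. By a partition of unity, a general $f$ is a finite sum of such functions and a remainder $f_0$, with $|f_0|\le|f|$ and support of arbitrarily small area. Finally $|\langle\hat f_0V\rangle|^2\le\langle\hat f_0^\dagger\hat f_0\rangle\to\int|f_0|^2$.

\emph{(B) Let $\kappa\ne0$ and $V=g_M\cS^{e_M}g_{M-1}\cdots g_1\cS^{e_1}g_0$, with $M\ge1$, $e_k=\pm1$ and rotations $g_k$. If none of $g_1,\dots,g_{M-1}$ maps the $z$ axis to itself, then $\Phi_V$ is not the identity.}

Results of this kind for holomorphic shears are due to Ahern and Rudin \cite{Ahern} and to Andrist, Kutzschebauch and Lind \cite{AKL}. We give a proof based on Ax's theorem \cite{Ax}: if germs $y_1,\dots,y_k$ of analytic functions of one variable are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y_1,\dots,y_k,e^{y_1},\dots,e^{y_k})$ has transcendence degree at least $k+1$ over $\mathbb C$.

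Follow the rational curve $\Omega(t)$ defined by $g_0\Omega(t)=(1-t^2,0,2t)/(1+t^2)$. Let $z_k$ and $w_k^\pm$ be the values of $Z$ and $X\pm iY$ just before the $k$th twist. Put $\xi_k=e^{i\kappa e_kz_k}$, $\mathbb K_k=\mathbb C(t,\xi_1,\dots,\xi_k)$ and $\mathbb K_{-1}=\mathbb C$. Clearly $z_k,w_k^\pm\in\mathbb K_{k-1}$. We claim that
\begin{enumerate}
\item[(i)] $z_k\notin\mathbb K_{k-2}$, and
\item[(ii)] $\xi_1,\dots,\xi_k$ are algebraically independent over $\mathbb C(t)$.
\end{enumerate}
Statement (i) holds for $k=1$. If it holds up to $k$, then $z_1,\dots,z_k$ are linearly independent modulo constants. By Ax's theorem $\mathbb K_k$ has transcendence degree $k+1$, which is (ii). Next,
\[
z_{k+1}=a\,z_k+b\,w_k^+\xi_k+b^*w_k^-\xi_k^{-1},
\]
where $b\neq0$ because $g_k$ tilts the $z$ axis, and $w_k^+w_k^-=1-z_k^2\ne0$. So $z_{k+1}$ is a nonconstant Laurent polynomial in $\xi_k$ over $\mathbb K_{k-1}$, which gives (i) for $k+1$. At the last step $w_M^+\xi_M\notin\mathbb C(t)$. The image of the curve is thus not rational in $t$, and $\Phi_V$ is not the identity.

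\emph{(C) The rotation $\cR^{\pm1}\rho_{\vartheta_M}\cdots\cR^{\pm1}\rho_{\vartheta_1}$, with $M\geq1$ and any choice of signs, is not the identity of $SO(3)$ if every $\vartheta_k$ is a rational multiple of $\pi$ but not a multiple of $\pi/2$.}

This is due to Radin and Sadun \cite{Radin}. We include a short proof. Extend the 2-adic absolute value $|\cdot|_2$ to the algebraic numbers. A root of unity $\zeta\neq\pm1$ has $|1-\zeta|_2>|2|_2$. Taking $\zeta=-e^{2i\vartheta_k}$ gives $|\cos\vartheta_k|_2>1$, and hence $|\sin\vartheta_k|_2=|\cos\vartheta_k|_2$. The first rotation sends $(0,1,0)$ to a vector with $|X|_2=|Y|_2>|Z|_2$ and $|Y|_2>1$. By the ultrametric inequality, each further factor $\rho_{\vartheta_k}\cR^{\pm1}$ preserves these relations. The last $\cR^{\pm1}$ leaves $Y$ unchanged, so the image has $Y\ne1$.

\subsection{Solving the top at $\kappa_0=4\pi j/3$ for any number of qubits}\label{sec:mod}

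At this resonance no limit is needed. The twist is $e^{-2\pi i(2m)^2/12}$. Modulo 12, $(2m)^2$ is $0$ or $4$ for even $N$, and $9$ or $1$ for odd $N$, according to whether $3$ divides $2m$ or not. Dropping an overall phase,
\begin{equation}
\cU=e^{2\pi iP/3}\,\cR,\qquad P=\tfrac13\big[1+2\cos(4\pi J_z/3)\big],
\end{equation}
where $P$ projects on the states with $3\,|\,2m$.

The parity $\cR^2$ commutes with $P$, and $\cR^4=(-1)^N$. In the sector $\cR^2=\eta^2$ we have $\cR=\eta\Sigma$, where $\Sigma$ is Hermitian and $\Sigma^2=1$. We now use the normal form of two projections \cite{Halmos}. Let $|v\rangle$ run over an orthonormal eigenbasis of $P\Sigma P$ in the range of $P$, with eigenvalues $x$. We show below that $|x|<1$. Put $y=\sqrt{1-x^2}$ and $|v'\rangle=(\Sigma-x)|v\rangle/y$. The planes spanned by $|v\rangle,|v'\rangle$ are mutually orthogonal, and in each of them
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\Sigma=\begin{pmatrix}x&y\\y&-x\end{pmatrix}.
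\]
On their orthogonal complement $P=0$ and $\cU=\cR$. In each plane $\cU$ is $i\eta e^{i\pi/3}$ times an $SU(2)$ matrix of trace $2\chi$, with $\chi=\sqrt3\,x/2$. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:cheb}
\cU^n=(i\eta e^{i\pi/3})^n\begin{pmatrix}\alpha_n&-\beta_n^*\\ \beta_n&\alpha_n^*\end{pmatrix},\qquad
\alpha_n=T_n(\chi)-\frac{ix}2U_{n-1}(\chi),\qquad\beta_n=e^{-5\pi i/6}\,y\,U_{n-1}(\chi),
\end{equation}
where $T_n$ and $U_n$ are the Chebyshev polynomials. This is the form found in \cite{Dogra} for $N=3,4$.

It remains to identify the numbers $x$. We use Brandt matrices, following the method of Lubotzky, Phillips and Sarnak \cite{LPS}. Let $\omega=e^{2\pi i/3}$ and
\[
\mathcal O=\Big\{\begin{pmatrix}a&-b^*\\b&a^*\end{pmatrix}:a,b\in\mathbb Z[\omega]\Big\},\qquad\iota=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
This is a maximal order in the definite quaternion algebra ramified at 3. Its 12 units are generated by $\iota$ and $\varpi=\mathrm{diag}(\omega,\omega^*)$. Let $\Sym\,\gamma$ be the restriction of $\gamma^{\otimes N}$ to the symmetric subspace. Then $\Sym(1+\iota)=2^j\cR$ and $\Sym\,\iota=\cR^2$, and $P$ is the average of the three powers of $\Sym\,\varpi$.

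Reduction modulo $\sqrt{-3}$ maps $\mathcal O$ onto the field $\mathbb F_9=\mathbb F_3[\iota]$. The element $1+\iota$ generates $\mathbb F_9^\times$, with $(1+\iota)^4=-1$ and $(1+\iota)^6=\iota$. Define a character of $\mathbb F_9^\times$ by $\psi(1+\iota)=i^N\eta$, and put $\psi(0)=0$. Then $\psi(\varpi)=1$, $\psi(\iota)=\eta^2$ and $\psi(2)=(-1)^N$. Set
\[
\mathsf B(n)=\frac1{12}\sum_{\gamma\in\mathcal O,\ \det\gamma=n}\psi(\gamma)^*\,\Sym\,\gamma .
\]
The operator $\mathsf B(1)$ projects on the range of $P$ in the sector $\cR^2=\eta^2$. There are 36 elements of determinant 2, those for which $a$ and $b$ are both sixth roots of unity. Nine of them are $\varpi^k(1+\iota)\varpi^l$, and the rest follow on multiplying by $-1$ and $\pm\iota$. They thus form one double coset of the units, and in this sector
\[
\mathsf B(2)=3\cdot2^j(-i)^N\,P\Sigma P .
\]
These 36 elements generate three left ideals, which correspond to the three minimal left ideals of $\mathcal O/2\mathcal O\cong M_2(\mathbb F_2)$. An element of even determinant lies in all three if it belongs to $2\mathcal O$, and in exactly one otherwise. Counting factorizations therefore gives
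\begin{equation}\label{eq:hecke}
\mathsf B(n)\mathsf B(2)=\mathsf B(2n)+(-1)^N2^{N+1}\mathsf B(n/2),
\end{equation}
where the last term is absent for odd $n$.

Now put $c(n)=\langle v|\mathsf B(n)|v\rangle$. The matrix elements of $\Sym\,\gamma$ are harmonic polynomials of degree $N$ in $\gamma\in\mathbb R^4$. Hence $\sum_nc(n)e^{2\pi in\tau}$ is a combination of harmonic theta series of cosets of the lattice $\sqrt{-3}\,\mathcal O$, which has level 9. By Schoeneberg's theorem \cite{Schoeneberg} it is a cusp form of weight $N+2$ on $\Gamma_1(9)$. It has $c(1)=1$, it obeys Hecke's relation at the prime 2 by Eq.~(\ref{eq:hecke}), and its second coefficient fixes the block:
\begin{equation}\label{eq:chi}
\chi=\frac{i^N\,c(2)}{\sqrt3\;2^{\,j+1}} .
\end{equation}
Equation~(\ref{eq:hecke}) also gives $|c(2^k)|=2^{k(N+1)/2}\,|U_k(3x/\sqrt8)|$. Deligne's theorem \cite{Deligne} states that the coefficients of such a cusp form are $O(n^{(N+1)/2+\delta})$ for every $\delta>0$. Since $U_k$ grows exponentially outside $[-1,1]$,
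\begin{equation}\label{eq:ram}
|x|\le\frac{2\sqrt2}3,\qquad|\chi|\le\sqrt{\frac23}\qquad\text{for every }N\ge1 .
\end{equation}
The eigenphases $\pm\arccos\chi$ of the $SU(2)$ blocks thus avoid fixed gaps around $0$ and $\pi$, however large the top is.

For $N=4$ we have $|v\rangle=|m=0\rangle$, $x=-1/2$ and $c(2)=-6$. This is the second coefficient of the weight 6 form $q\prod_k(1-q^k)^6(1-q^{3k})^6$. Equation~(\ref{eq:chi}) gives $\chi=-\sqrt3/4$, in agreement with the four-qubit value $\frac12\sin(\kappa_0/2)$ of \cite{Dogra}. Since $2\chi$ is not an algebraic integer, the motion is already aperiodic here.

\section{OTOC of the kicked top}\label{sec:otoc}

The trace is invariant under time translation, so $C(n)$ can be computed from the pair $J_z(n-1)$, $J_z(-1)$. This is useful because
\begin{equation}\label{eq:pair}
J_z(-1)=\cT J_x\cT^\dagger,\qquad J_z(1)=-J_x,\qquad J_z(2)=-\cR^\dagger\cT^\dagger J_x\cT\cR ,
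\end{equation}
and the twists in these expressions are removed by Eq.~(\ref{eq:shift}).

\subsection{OTOC for any number of qubits}

At the first kick $C(1)=\frac12\langle J_y^2\rangle=L/6$. At the second we need the commutator $\Gamma=[J_x,\cT J_x\cT^\dagger]$. Let $b_\mu=\sqrt{d^2/4-\mu^2}$, so that $\langle m+1|J_+|m\rangle=b_{m+1/2}$, and let $h(\mu)=b_\mu^2\sin\varphi\mu$. The only nonzero elements of $\Gamma$ have moduli
\[
|\Gamma_{m\pm1,m\mp1}|=\tfrac12b_{m+1/2}\,b_{m-1/2}\,|\sin(\varphi/2)|,\qquad|\Gamma_{mm}|=\tfrac12|h(m+\tfrac12)-h(m-\tfrac12)| .
\]
Using $\sum_mb_{m+1/2}^2b_{m-1/2}^2=\frac2{15}dL(4L-3)$, we obtain for all $j$ and $\kappa_0$
\begin{equation}\label{eq:C2}
C(2)=\frac{L(4L-3)}{30}\sin^2\frac\varphi2+\frac1{8d}\sum_{m=-j}^j\big[h(m+\tfrac12)-h(m-\tfrac12)\big]^2 .
\end{equation}
For $j=3/2$ this is $6\sin^2(\kappa_0/3)-\frac92\sin^4(\kappa_0/3)$, and for $j=2$, $\kappa_0=2\pi$ it is $68/5$. Both agree with \cite{SML}.

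Equation~(\ref{eq:C2}) shows how close four qubits come to the large-spin top. At fixed $\kappa_0$,
\[
\frac{C(2)}{j^2}\to\frac{\kappa_0^2}{30}+\frac1{16}\int_{-1}^1\Big(\frac{d}{dZ}\big[(1-Z^2)\sin\kappa_0Z\big]\Big)^2dZ .
\]
At $\kappa_0=2\pi$ this gives $C(2)/C(1)\to8\pi^2/5+1/2-3/(64\pi^2)$. The exponent $\frac12\ln[C(2)/C(1)]$ therefore tends to about $1.40$, while its four-qubit value is about $1.31$. The excess over the classical estimate $\ln\kappa_0-1\approx0.84$, noticed in \cite{SML}, is not a finite-size effect. A mean square derivative generally grows faster than a typical one \cite{Rozenbaum}.

If instead $\varphi$ tends to a limit $\varphi_0\notin\pi\mathbb Z$, the bracket in Eq.~(\ref{eq:C2}) is $2(j^2-m^2)\sin(\varphi/2)\cos\varphi m+O(j)$. Its square averages over the oscillation, and
\begin{equation}\label{eq:C2lim}
C(2)/j^4\to\tfrac4{15}\sin^2(\varphi_0/2).
\end{equation}

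For the third kick, consider the matrices $M_\pm(t,\varphi)=e^{\pm i\varphi\sigma_z/2}+t\sigma_\pm$, which have determinant one. Since $e^{i\varphi\sigma_z/4}\sigma_\pm e^{i\varphi\sigma_z/4}=\sigma_\pm$, Eq.~(\ref{eq:shift}) can be written as
\[
\cT^\dagger J_\pm\cT=e^{\pm i\varphi J_z/2}J_\pm e^{\pm i\varphi J_z/2}=\partial_t\,\Sym\,M_\pm(t,\varphi)\big|_{t=0}.
\]
Moreover $\Tr\Sym\,M=U_N(\frac12\Tr M)$ whenever $\det M=1$. Let $g=e^{-i\pi\sigma_y/4}$. Put $B_k=M_{e_k}(t_k,-\varphi)$ for $k=1,2$ and $B_k=g^\dagger M_{e_k}(t_k,\varphi)g$ for $k=3,4$. Then Eq.~(\ref{eq:pair}) gives, for all $j$ and $\kappa_0$,
\begin{equation}\label{eq:C3}
C(3)=\frac1{16d}\sum_{e_1,\dots,e_4=\pm}\partial_{t_1}\partial_{t_2}\partial_{t_3}\partial_{t_4}\Big[U_N\big(\tfrac12\Tr B_1B_2B_3B_4\big)-U_N\big(\tfrac12\Tr B_1B_3B_2B_4\big)\Big]_{t=0}.
\end{equation}
Only $2\times2$ matrices appear, and the number of qubits enters as the order of a Chebyshev polynomial.

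At $\kappa_0=4\pi j/3$ we can reach all times for every $N$ if the observable is $P$ instead of $J_z$. For three qubits $P$ is $J_z^2/2$ up to an additive constant. In each plane of Sec.~\ref{sec:mod}, $P$ and $P(n)$ are rank one projectors with overlap $|\alpha_n|^2$, so
\begin{equation}
-\tfrac12\langle[P(n),P]^2\rangle=\frac1d\sum_v|\beta_n|^2\big(1-|\beta_n|^2\big),\qquad|\beta_n|^2=\big(1-\tfrac43\chi^2\big)U_{n-1}(\chi)^2 .
\end{equation}
The sum covers both parity sectors, and $\chi$ is given by Eq.~(\ref{eq:chi}).

\subsection{OTOC at all times for large spin, and the case of exact resonance}

We now prove Eq.~(\ref{eq:law}), so let $s\ne1,2,4$ and $\kappa\neq0$. The plan is to write the correlators so that no twist can cancel against its inverse. This is the mechanism behind freeness in group algebras \cite{Voiculescu}.

Since $\varphi=\varphi_0+\kappa/j$, Eq.~(\ref{eq:shift}) shows that
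\begin{equation}\label{eq:dress}
j^{-q}\,\cT^{\dagger}J_\pm^{\,q}\cT\simeq(\text{slow})\times\rho_{\mp q\varphi_0},
\end{equation}
and the same holds with $\cT\leftrightarrow\cT^\dagger$ and the opposite angle.

\emph{The four-point part.} Let $W_k=\cR(\cT\cR)^{k-1}$, $A=\cT^\dagger J_x\cT/j$ and $B=\cT J_x\cT^\dagger/j$. For $n\geq3$ we have $J_z(n-1)=-j\,W^\dagger AW$ with $W=W_{n-2}$. Hence
\begin{equation}\label{eq:C4}
C_4(n)/j^4=\langle W^\dagger AWB\,W^\dagger AWB\rangle .
\end{equation}
Insert Eq.~(\ref{eq:dress}) for $A$ and $B$, and Eq.~(\ref{eq:gauss}) for each of the $4(n-3)$ remaining twists. Up to $o(1)$, this gives a sum of terms $\langle\hat fV\rangle$ whose number and coefficients do not depend on $j$. Each word $V$ is obtained from
\[
W^\dagger\rho_{\pm\varphi_0}W\rho_{\pm\varphi_0}W^\dagger\rho_{\pm\varphi_0}W\rho_{\pm\varphi_0}
\]
by replacing every $\cT^{\pm1}$ with some $(\rho_{\theta_l}\cS)^{\pm1}$.

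For $n=3$ the word is a product of four rotations through $\pm\varphi_0$, alternately about $z$ and $x$. It sends the north pole to a point with $X=\pm\sin^2\varphi_0\ne0$, so it is not the identity.

For $n\ge4$, look at the rotation between two consecutive factors $\cS^{\pm1}$. Up to rotations about $z$ on either side, it is $\cR^{\pm1}$, $\cR^\dagger\rho_{\pm\varphi_0}\cR$ or $\cR\rho_{\pm\varphi_0}\cR^\dagger$. The last two are rotations about $x$ through $\pm\varphi_0\notin\pi\mathbb Z$. All three tilt the $z$ axis, so by (B) the word is not the identity. By (A),
\begin{equation}\label{eq:C4zero}
C_4(n)/j^4\to0\qquad(n\ge3).
\end{equation}

\emph{The two-point part.} Put $Q=J_z^2-L/3$ and $D=(J_+^2+J_-^2)/4$. Then $\langle Q\rangle=\langle DQ\rangle=0$, $\langle Q^2\rangle=L(4L-3)/45$ and $J_x^2-L/3=D-Q/2$. It follows that
\[
Q(1)=-\tfrac12Q+D,\qquad Q(-1)=-\tfrac12Q+\cT D\cT^\dagger .
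\]
Define $G(n)=\langle Q(n)Q\rangle$, $H(n)=\langle D(n)Q\rangle$ and $E(n)=\langle D(n)\,\cT D\cT^\dagger\rangle$. The two identities give
\[
G(n+1)=-\tfrac12G(n)+H(n),\qquad H(n+1)=-\tfrac12H(n)+E(n),\qquad H(0)=0 .
\]
Since $C_2(n)=L^2/9+G(n)$, we have for all $j$ and $\kappa_0$
\begin{equation}\label{eq:C2n}
C_2(n)=\frac{L^2}9+\frac{L(4L-3)}{45}\Big(-\frac12\Big)^n+\sum_{k=0}^{n-2}(n-1-k)\Big(-\frac12\Big)^{n-2-k}E(k).
\end{equation}

It remains to show that $E(k)/j^4\to0$. By Eq.~(\ref{eq:dress}) with $q=2$, the words in $E(0)$ are $\rho_{\pm2\varphi_0}$, which are not the identity. For $k\geq1$,
\[
E(k)=\langle W_k^\dagger(\cT^\dagger D\cT)W_k(\cT D\cT^\dagger)\rangle ,
\]
and the words come from $W_k^\dagger\rho_{\pm2\varphi_0}W_k\rho_{\pm2\varphi_0}$. For $k=1$ they move the north pole. For $k\ge2$, consecutive factors $\cS^{\pm1}$ are separated by $\cR^{\pm1}$ or by a rotation about $x$ through $\pm2\varphi_0$, again up to rotations about $z$. Because $s$ does not divide 4, $2\varphi_0\notin\pi\mathbb Z$, so (B) applies. Thus $E(k)/j^4\to0$ for every $k$ by (A). Together with Eqs.~(\ref{eq:C4zero}) and (\ref{eq:C2n}), this proves Eq.~(\ref{eq:law}).

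The whole time dependence is now known. The OTOC jumps from $L/6$ to the value in Eq.~(\ref{eq:C2lim}), which is the only one that depends on the resonance. It then passes through $j^4/10,\ 7j^4/60,\dots$ and relaxes to $j^4/9$ with alternating sign. The out-of-time-ordered part vanishes from the third kick, so the relaxation comes entirely from $C_2$.

For $n=3$ the argument used only $C_4(3)$, $E(0)$ and $E(1)$, which contain no interior twist. Hence $C(3)/j^4\to1/10$ also holds for every fixed real $\varphi\notin\pi\mathbb Z$, rational or not.

\emph{Exact resonance.} If $\kappa=0$, then $\cS=1$ and different branches can interfere. Let $s>8$, so that neither $\varphi_0$ nor $2\varphi_0$ is a multiple of $\pi/2$. Write $\cT_0=\cT^\circ+\cT^\bullet$, where $\cT^\bullet$ collects the terms of Eq.~(\ref{eq:gauss}) in which $\theta_l$ is a multiple of $\pi/2$. There are at most four such terms, so $\|\cT^\bullet\|\le4/\sqrt s$.

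Replace each twist inside $W$ and $W_k$ by $\cT^\circ$. All the resulting words satisfy the hypothesis of (C), so their traces vanish in the limit. Replacing $p$ twists changes a product of operators of norm at most one by at most $(1+4/\sqrt s)^p-1$. We have $\|A\|=\|B\|=1$ and $\|D\|\le j^2/2$, and the moduli of the weights of the $E(k)$ in Eq.~(\ref{eq:C2n}) sum to at most 4. Therefore, at $\kappa_0=2\pi jr/s$ and for $n\ge3$,
\begin{equation}\label{eq:exactres}
\limsup_{j\to\infty}\Big|\frac{C(n)}{j^4}-\frac19-\frac4{45}\Big(-\frac12\Big)^n\Big|\le2\Big[\Big(1+\frac4{\sqrt s}\Big)^{4n}-1\Big].
\end{equation}
The right side is $O(n/\sqrt s)$ for $n\le\sqrt s$. The law (\ref{eq:law}) thus also governs fractions of $\pi j$ with a large denominator.

\section{Loschmidt echo of the kicked top}\label{sec:echo}

Let $s\ge3$ be odd and $\kappa\ne0$. Take a perturbation $\delta\kappa_0=2\epsilon/j$ with $\epsilon$ fixed. Then $\cU'=e^{-i\epsilon J_z^2/j^2}\cU$, and the extra factor is slow. By Eq.~(\ref{eq:echo}), $\overline F(n)=|\langle\cU^{-n}\cU'^{\,n}\rangle|^2+O(1/d)$.

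Write $\cU=\sum_la_lV_l$ with $V_l=\rho_{\theta_l}\cS\cR$. The words in $\cU^{-n}\cU'^{\,n}$ are $V_{l_1}^\dagger\cdots V_{l_n}^\dagger V_{l_n'}\cdots V_{l_1'}$. Suppose the two sequences differ, and let $k$ be the last place where they do. The later factors cancel, and
\[
V_{l_k}^\dagger V_{l_k'}=\cR^\dagger\rho_{2\pi(l_k'-l_k)/s}\,\cR .
\]
As $s$ is odd, this rotation about $x$ tilts the $z$ axis. So the word is not the identity, directly if $k=1$ and by (B) if $k>1$. By (A) only equal sequences contribute, each with weight $s^{-n}$. We conclude that
\begin{equation}\label{eq:markov}
\lim_{j\to\infty}\overline F(n)=|\mathcal F(n)|^2,\qquad\mathcal F(n)=\mathbb E\,\exp\Big(-i\epsilon\sum_{k=1}^nZ_k^2\Big).
\end{equation}
Here $\Omega_0$ is uniform on the sphere, $\Omega_k=\Phi_{V_{l_k}}(\Omega_{k-1})$, and the $l_k$ are independent and uniform. The quantum echo has become an average over a classical Markov chain.

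To find its decay we use three operators on $L^2$ of the sphere. Let $\Pi$ be the projector that averages over the rotations $\rho_{2\pi l/s}$, and let
\[
\mathsf Rf=f\circ\Phi_{\cR},\qquad\mathsf Yf=e^{-i\epsilon Z^2}\,f\circ\Phi_{\rho_{\theta_0}\cS}.
\]
Both $\mathsf R$ and $\mathsf Y$ are unitary, and $\mathsf Y$ commutes with $\Pi$. With $\mathsf M=\Pi\mathsf R\Pi$,
\[
\mathcal F(n)=\big(1,(\mathsf{RY}\Pi)^n1\big)=\big(1,(\mathsf{MY})^n1\big).
\]

The operator $\mathsf M$ and its adjoint fix the constants. We claim that $\mathsf M$ has norm $\lambda<1$ on their orthogonal complement. Otherwise there would be unit vectors of mean zero that are almost invariant under the rotations through $2\pi/s$ about both $z$ and $x$. By (C) these two rotations generate an infinite group, and it preserves no axis, so it is dense in $SO(3)$. Bourgain and Gamburd \cite{BG} proved that finitely many elements of $SU(2)$ with algebraic entries that generate a dense subgroup have a spectral gap. This excludes such vectors.

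It follows that $\|\mathsf{MYM}\|<1$ when $\epsilon\ne0$. Indeed, unit vectors $f_k$ with $\|\mathsf{MYM}f_k\|\to1$ would have to approach the constants. This would force $\mathsf Y1=e^{-i\epsilon Z^2}$ to be constant. Hence
\begin{equation}
|\mathcal F(n)|\le\|\mathsf{MYM}\|^{\lfloor n/2\rfloor},
\end{equation}
and the limiting echo decays exponentially for every $\epsilon\neq0$.

For weak perturbations the rate can be computed. At $\epsilon=0$ the operator $\mathsf{MY}$ has the simple eigenvalue 1, and the rest of its spectrum lies in the disc of radius $\lambda$. Analytic perturbation theory \cite{Kato} gives, uniformly for small complex $\epsilon$,
\[
\mathcal F(n)=c(\epsilon)\,\mu(\epsilon)^n+O(\lambda_1^n),\qquad\lambda_1<1,
\]
where $c$ and $\mu$ are analytic and $c(0)=\mu(0)=1$. Differentiating twice shows that $-(\ln\mu)''(0)$ is the limit of $n^{-1}\mathrm{Var}\sum_kZ_k^2$.

Since $s\ge3$, we have $\Pi X^2=(1-Z^2)/2$. So at $\epsilon=0$ the function $Z^2-\frac13$ is an eigenfunction of $\mathsf{MY}$ with eigenvalue $-\frac12$. The covariance of $Z_0^2$ and $Z_k^2$ is therefore $\frac4{45}(-\frac12)^k$, and the limiting variance per kick is $\frac4{45}(1-\frac23)=\frac4{135}$. For real $\epsilon$ we have $\mu(-\epsilon)=\mu(\epsilon)^*$, so $\ln|\mu|$ is even. For small $\epsilon$ we arrive at
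\begin{equation}\label{eq:rate}
\lim_{j\to\infty}\overline F(n)=|c(\epsilon)|^2e^{-\gamma n}+O(\lambda_1^n),\qquad\gamma=\frac{(j\,\delta\kappa_0)^2}{135}+O\big((j\,\delta\kappa_0)^4\big).
\end{equation}
A rate proportional to an integrated correlation function is what the golden rule theory of the echo predicts \cite{Jacquod,Prosen}. Here both the exponential form and the constant are derived from the quantum dynamics.

\section{Summary and Discussion}\label{sec:end}

Exact results for the kicked top need not stop at four qubits or at periodic motion. Near every resonance other than the multiples of $\pi j/2$, the large-spin OTOC is known at all times and follows the single law (\ref{eq:law}). For odd $s$ the echo is a Markov average that decays exponentially, with the weak-perturbation rate (\ref{eq:rate}). For every finite spin the first three kicks are given by $C(1)=L/6$ and Eqs.~(\ref{eq:C2}) and (\ref{eq:C3}). At $\kappa_0=4\pi j/3$ the propagator reduces to two-level blocks for any number of qubits. The only input to each block is a Fourier coefficient of a modular form, for which we have the bound (\ref{eq:ram}) but no elementary formula.

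The large-spin statements take $j\to\infty$ at fixed $n$, and we have not estimated the rate of convergence. They therefore say nothing about the eventual saturation of the echo at order $1/d$. At an exact resonance with a small denominator, Eq.~(\ref{eq:exactres}) gives no information, and the interference between branches has still to be summed. For even $s$, additional words built from half turns contribute to the echo.

It is natural to conjecture that Eq.~(\ref{eq:law}) also holds when $\kappa_0/\pi j$ is a fixed irrational number. We have proved this only for $n=3$. At later times the twist can no longer be replaced by a bounded number of rotations, and a different source of cancellation would be needed.

\end{document}
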